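\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{var}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Poi}{Poisson}
\newcommand{\p}{\mathbf{P}}

\title{Confidence Intervals for the Number of Species\\ That Adapt to Every Population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study inference on the number of species in a population whose abundances are either unrestricted or only bounded from below. We construct a confidence interval (CI) that is valid in finite samples and optimal at every population, up to a constant factor in the sampling effort. Suppose that some valid confidence bound, possibly designed for the true population, excludes a value with a probability that exceeds its nominal error by a fixed margin. Then our CI excludes the same value with high probability from a sample that is larger by a constant factor. The factor depends only on the error probabilities, and nothing is lost in the value of the bound. The best possible bounds are characterized by ordered moduli of continuity in a geometrically weighted Hellinger distance. Each end of the CI is computed from a semidefinite program whose size is logarithmic in the number of observed species. For samples of fixed size, the lower end gives a test of support size that is instance-optimal up to a constant factor.
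\end{abstract}

\section{Introduction}

We study inference on the number $N$ of species in a population under the sampling model
\[
X_i\sim\Poi(t\lambda_i)\ \text{independently},\qquad i=1,\dots,N,
\]
where $t$ is the sampling effort, the abundances $\lambda_i$ are unknown, and a species is recorded only if $X_i>0$. The problem goes back to Fisher, Corbet and Williams (1943). A population can hide any number of very rare species, so there is no useful upper confidence bound for $N$ unless the abundances are bounded from below. Lower confidence bounds, however, exist without any assumption (Mao and Lindsay, 2007).

How large such a bound can be has remained open. Ferreira Pinto and Harms (2025) ask for the largest lower bound that a sample of a given size can deliver. The best answer so far, due to Wang (2026), concerns the worst case. To show that a distribution has more than $s$ species, when any $s$ of them miss a mass of more than $\epsilon$, a sample size of order $s/(\epsilon\log s)$ is necessary and sufficient. A particular population can be far easier than the worst case. For example, a sample size of order $\sqrt s$ suffices for $2s$ equally abundant species, if the bound is designed for that population. The question is whether a single procedure can match, at each population, the best valid bound designed for it.

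We show that it can. We construct a confidence interval (CI) $[\hat L,\hat U]$ with coverage at least $1-\alpha$ at every population. Take any population, any number $s$, and any valid lower bound $L$ that uses effort $t$. If $L>s$ with probability at least $\alpha+\gamma$, then $\hat L>s$ with probability at least $1-\beta$ at effort $Ct$. The constant $C$ depends only on $(\alpha,\beta,\gamma)$. The competing bound may depend on the true abundances and on $s$, while ours depends on neither. The upper end has the same property when the abundances are known to exceed a given level.

Our approach follows that of Kwon and Kwon (2020) for regression under monotonicity. There, the shape restriction controls the bias of local averages in one direction. Each average thus gives a one-sided CI that is valid over the largest parameter space and directs power to a smaller one. The intersection of these CIs adapts, at a rate given by the ordered modulus of continuity. In the species problem, the role of monotonicity is played by the positivity of the measure that counts the abundances. Every nonnegative polynomial gives an estimator of $N$ that is biased downward at all populations and unbiased when the abundances are roots of the polynomial. We intersect the resulting one-sided CIs.

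Two obstacles are specific to our setting. First, there are infinitely many directions in which to direct power, in a space whose dimension grows with the sample. A simultaneous correction would therefore seem to cost a growing factor. We show that it is enough to control the frequency counts in a distance with geometrically decreasing weights, because a constant reduction of the effort compensates for these weights. Second, the parameter space is not convex, and the frequency counts of a fixed population are dependent. Hence, the solution to the modulus problem is not itself a least favorable population. We turn it into one by replacing only those species that a pilot sample would have missed.

The result extends to samples of fixed size. Without knowing $s$ or $\epsilon$, our lower bound attains the worst-case sample size of Wang (2026). When the abundances take $k$ comparable values, it exceeds $N/2$ from a sample size of order $N^{1-1/(2k)}$, without knowing $k$. Our results are theoretical, and we have not tried to make $C$ small.

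\medskip
\noindent\textbf{Related literature.} Bunge and Fitzpatrick (1993) review the species problem. Lower bounds based on moment inequalities are due to Harris (1959) and Chao (1984). Efron and Thisted (1976) bound the number of unseen species by a linear program that fits the first frequency counts within a tolerance. Donoho (1988) develops one-sided inference by optimizing a functional over a neighborhood of the data. Mao and Lindsay (2007) apply this method with a Kolmogorov neighborhood, and they derive a sequence of lower bounds from Hankel matrices. Our CI belongs to this family, and we claim no novelty for its general form. What is new is its optimality at every population, which to our knowledge has not been shown for any confidence bound for $N$.

The minimax theory of support size estimation was developed by Raskhodnikova, Ron, Shpilka and Smith (2009), Valiant and Valiant (2011) and Wu and Yang (2019). Polyanskiy and Wu (2019) relate minimax rates in such problems to moduli of continuity. Valiant (2011) proves lower bounds by approximating the frequency counts by independent Poisson variables, which requires the species to be rare. We use such an approximation only for a randomly chosen part of the population. Orlitsky, Suresh and Wu (2016) and Eriksson (2026) treat the related problem of predicting new species.

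The ordered modulus was introduced into the theory of CIs by Cai and Low (2004), and one-sided CIs that direct power are due to Armstrong and Koles\'ar (2018). Cai, Low and Xia (2013) obtain adaptation to each function in univariate shape-restricted regression. For discrete distributions, guarantees at each instance appear in Valiant and Valiant (2016) for learning and in Adar (2026) for the $L_2$ norm. Acharya et al.\ (2011, 2012) introduce the comparison with the best label-invariant procedure that we use. For closeness testing, they show that a polynomial loss is unavoidable. Blanc, Canonne and Waingarten (2025) test uniformity with a polylogarithmic loss, and they ask which other properties can be tested with a nearly optimal sample size at each instance. Theorem~\ref{thm:fixed} shows that support size is such a property, with only a constant loss.

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:model} sets up the model. Section~\ref{sec:ci} defines adaptivity, constructs the CI and states the main theorem. Section~\ref{sec:modulus} proves the theorem by comparing both our CI and its competitors with the ordered moduli. Section~\ref{sec:fixed} treats samples of fixed size and gives rates. The remaining proofs are in the appendix.

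\section{The Species Sampling Model}\label{sec:model}

A \emph{population} is a finite or countable family $\lambda=(\lambda_i)$ of positive numbers with $\sum_i\lambda_i<\infty$. The parameter of interest is its number of members, $N(\lambda)\in\{0,1,\dots,\infty\}$. At effort $t>0$, the counts $X_i\sim\Poi(t\lambda_i)$ are independent, and we observe the \emph{frequency counts}
\[
F_j=\#\{i:X_i=j\},\qquad j\geq1.
\]
We write $\p_{\lambda,t}$ for the law of $F=(F_j)_{j\geq1}$. The number of observed species, $D=\sum_{j\geq1}F_j$, is almost surely finite. The number of unseen species, $F_0=\#\{i:X_i=0\}$, is not observed.

For a known $a\geq0$, the parameter space $\mathcal P_a$ consists of the populations with $\lambda_i\geq a$ for all $i$. The case $a=0$ imposes no restriction. Sampling $\lambda\in\mathcal P_a$ at effort $t$ is the same as sampling $t\lambda\in\mathcal P_{ta}$ at effort one. We thus define our CI at effort one and extend it to other efforts by rescaling.

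We identify $\lambda$ with the measure that puts a unit mass at each $\lambda_i$. For a measure $\nu$ on $(0,\infty)$, let
\[
q_j(x)=e^{-x}x^j/j!\quad\text{and}\quad f_j(\nu)=\int q_j\,d\nu,\qquad j\geq0.
\]
At effort one, $F_j$ is a sum of independent Bernoulli variables with mean $f_j(\lambda)$. Hence, $N(\lambda)=\mu+f_0(\lambda)$, where $\mu=\sum_i(1-e^{-\lambda_i})$ is the mean of $D$. Let $\mathcal M_a$ be the convex cone of finite measures with bounded support on $[a,\infty)\cap(0,\infty)$. It contains every finite population in $\mathcal P_a$.

\section{Adaptive Confidence Intervals}\label{sec:ci}

\subsection{Notion of Adaptivity}

Fix $\alpha\in(0,1)$. A lower bound $L$ at effort $t$ is a function of $F$, possibly randomized. We call it \emph{honest} if $\p_{\lambda,t}(L>N(\lambda))\leq\alpha$ for all $\lambda\in\mathcal P_a$. An upper bound $U$ is honest if $\p_{\lambda,t}(U<N(\lambda))\leq\alpha$ for all $\lambda\in\mathcal P_a$.

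We say that a CI $[\hat L,\hat U]$ \emph{adapts to every population} if, for all $\beta,\gamma\in(0,1)$, there is a constant $C$ with the following property. For all $a\geq0$, $\lambda\in\mathcal P_a$, $s\in\mathbb R$, $t>0$ and $T\geq Ct$, and all honest bounds $L$ and $U$ at effort $t$,
\begin{align}
\p_{\lambda,t}(L>s)\geq\alpha+\gamma\quad&\Longrightarrow\quad\p_{\lambda,T}(\hat L>s)\geq1-\beta,\label{eq:lower}\\
\p_{\lambda,t}(U<s)\geq\alpha+\gamma\quad&\Longrightarrow\quad\p_{\lambda,T}(\hat U<s)\geq1-\beta.\label{eq:upper}
\end{align}
The competitors may be chosen after $\lambda$ and $s$ are fixed. The margin $\gamma$ cannot be dropped, because the bound that equals $\infty$ with probability $\alpha$ and $0$ otherwise is honest. The competitors see the frequency counts and not the names of the species. This is the usual form of the data, and it is needed in any case to keep a competitor from knowing which named species are rare.

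\subsection{Construction of the CI}

Let the effort be one. Take a polynomial $P(x)=1+\sum_{j=1}^Jw_jx^j$ that is nonnegative on $[a,\infty)$. Every $\nu\in\mathcal M_a$ satisfies
\begin{equation}\label{eq:poly}
f_0(\nu)+\sum_{j=1}^Jj!\,w_jf_j(\nu)=\int e^{-x}P(x)\,d\nu(x)\geq0.
\end{equation}
Hence, the estimator $D-\sum_{j=1}^Jj!\,w_jF_j$ has mean $N(\lambda)-\sum_ie^{-\lambda_i}P(\lambda_i)$. Its bias is never positive, and it vanishes at the populations supported on the roots of $P$. A one-sided CI based on this estimator is thus valid over $\mathcal P_a$ and directs power to those populations. When $a>0$, polynomials that are nonpositive on $[a,\infty)$ give upper bounds in the same way.

We use all these inequalities at once by forming a Bonferroni region for the means $f_j(\lambda)$. The following standard bound gives its width.

\begin{lemma}\label{lem:tail}
Let $G$ be a sum of countably many independent Bernoulli variables, with mean $g<\infty$. For $r>0$, each of the events $\{\sqrt G\geq\sqrt g+r\}$ and $\{\sqrt G\leq\sqrt g-r\}$ has probability at most $e^{-r^2}$.
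\end{lemma}

Let $r_j=\{\log(2^{j+2}/\alpha)\}^{1/2}$ for $j\geq0$, and let $J$ be the smallest integer with $J\geq2$ and $D\leq4^J$. For a positive integer $\kappa$, define
\[
\mathcal C_\kappa=\Big\{\nu\in\mathcal M_a:\big|\sqrt{f_j(\nu)}-\sqrt{F_j}\big|<\kappa r_j\text{ for }j=1,\dots,J\Big\}.
\]
Let $\hat\kappa$ be the smallest $\kappa$ for which this set is nonempty. It exists because $\mathcal C_\kappa$ contains the zero measure for large $\kappa$, and it equals one with probability at least $1-\alpha/2$. Let $\hat f^\ell$ and $\hat f^u$ be the infimum and the supremum of $f_0(\nu)$ over $\mathcal C_{\hat\kappa}$. The ends of our CI are
\begin{equation}\label{eq:ci}
\hat L=D+\Big(\sqrt{\hat f^\ell}-r_0\Big)_+^2,\qquad
\hat U=D+\Big(\sqrt{\hat f^u}+r_0\Big)^2\,\mathbf 1\{\hat f^u>\alpha/4\}.
\end{equation}
If $a=0$, then $\hat U=\infty$, since a large mass placed close enough to zero barely changes $f_1,\dots,f_J$. In this case, $\hat L$ does not require knowledge of the effort.

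\begin{theorem}\label{thm:coverage}
For all $a\geq0$, $\lambda\in\mathcal P_a$ and $t>0$, we have $\p_{\lambda,t}(\hat L\leq N(\lambda)\leq\hat U)\geq1-\alpha$.
\end{theorem}

Our main result is that no honest bound improves on either end by more than a constant factor in the effort.

\begin{theorem}\label{thm:main}
The CI in \eqref{eq:ci} adapts to every population. That is, \eqref{eq:lower} and \eqref{eq:upper} hold with a constant $C$ that depends only on $(\alpha,\beta,\gamma)$.
\end{theorem}

The theorem is not asymptotic. It covers populations with a handful of species as well as infinite ones, and the same value $s$ appears on both sides of \eqref{eq:lower} and \eqref{eq:upper}.

\begin{remark}[Computation]
The numbers $m_j=j!f_j(\nu)$ are the moments of $e^{-x}d\nu(x)$. The closure of the set of vectors $(m_0,\dots,m_J)$ is the cone on which the matrices
\[
(m_{k+l})_{0\leq k,l\leq\lfloor J/2\rfloor}\quad\text{and}\quad(m_{k+l+1}-am_{k+l})_{0\leq k,l\leq\lfloor(J-1)/2\rfloor}
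\]
are positive semidefinite (see Karlin and Studden, 1966). The set $\mathcal C_\kappa$ restricts each of $m_1,\dots,m_J$ to an interval. Hence, $\hat f^\ell$ and $\hat f^u$ are values of semidefinite programs in $J+1=O(\log(2+D))$ variables. With $a=0$, $J=2$ and no tolerance, the first program gives the bound $F_1^2/(2F_2)$ of Chao (1984). The proofs apply without change to any larger $J$.
\end{remark}

\section{Adaptive Inference for $N$}\label{sec:modulus}

In this section, we prove Theorem~\ref{thm:main}. We first define benchmarks from the ordered moduli and show that our CI attains them at effort one. We then show that no honest bound beats them at a small constant effort. Populations with few rare species need a separate argument, which we give last.

\subsection{The Ordered Moduli}

Fix $\lambda\in\mathcal P_a$. For $\nu\in\mathcal M_a$, define
\[
d(\lambda,\nu)^2=\sum_{j\geq1}8^{-j}\Big(\sqrt{f_j(\nu)}-\sqrt{f_j(\lambda)}\Big)^2.
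\]
For $\delta>0$, let $\underline f(\delta)$ and $\overline f(\delta)$ be the infimum and the supremum of $f_0(\nu)$ over the $\nu\in\mathcal M_a$ with $d(\lambda,\nu)\leq\delta$. This set contains every sufficiently large finite subfamily of $\lambda$, so $\underline f(\delta)$ is finite. If $a>0$, then $\overline f(\delta)$ is also finite, because $af_0(\nu)\leq f_1(\nu)$. For a finite population, $f_0(\lambda)-\underline f(\delta)$ and $\overline f(\delta)-f_0(\lambda)$ are the two ordered moduli of continuity of $f_0$ between $\{\lambda\}$ and $\mathcal M_a$.

Throughout, we write
\[
\theta=\frac1{16},\qquad c=1-\theta,\qquad b_i=1-e^{-c\lambda_i},\qquad V=\sum_ib_i(1-b_i).
\]
Thus $b_i$ is the probability that species $i$ appears in a sample of effort $c$, and $V$ is the variance of the number of species in such a sample. We also use
\begin{equation}\label{eq:W}
W(\nu)=\int(e^{-cx}-e^{-x})\,d\nu(x)=\sum_{k\geq1}\theta^kf_k(\nu).
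\end{equation}
Since $e^{-cx}-e^{-x}=e^{-cx}(1-e^{-\theta x})$ and $\theta\leq c$, we have
\begin{equation}\label{eq:Wbounds}
W(\lambda)\leq V\quad\text{and}\quad f_1(\nu)\leq16\,W(\nu).
\end{equation}
For $K>0$, the benchmarks are
\[
B^\ell(\delta,K)=\mu-K\sqrt V+\Big(\sqrt{\underline f(\delta)}-K\Big)_+^2,\qquad
B^u(\delta,K)=\mu+K\sqrt V+\Big(\sqrt{\overline f(\delta)}+K\Big)^2.
\]
They replace $f_0(\lambda)$ in $N=\mu+f_0(\lambda)$ by its envelopes, with an allowance for sampling error.

\begin{prop}\label{prop:attain}
For each $\beta\in(0,1)$, there are $\delta$ and $K$, depending only on $(\alpha,\beta)$, such that for all $a\geq0$ and $\lambda\in\mathcal P_a$,
\[
\p_{\lambda,1}\big(\hat L\geq B^\ell(\delta,K)\text{ and }\hat U\leq B^u(\delta,K)\big)\geq1-\beta.
\]
\end{prop}

The radius $\delta$ does not grow with the number of frequency counts, because the weights in $d$ outweigh the tolerances $r_j$. The same weights make $d$ blind to the abundant species. A measure that is close to $\lambda$ in $d$ may therefore be easy to tell apart from $\lambda$, even at a small effort. The next subsection deals with this difficulty.

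\subsection{Least Favorable Populations}

Imagine a pilot sample of effort $c$. We keep the species that appear in it, and we replace all the others by the species that a pilot sample from $\nu$ would miss. The replacement gives an abundance $x$ the weight $e^{-cx}$. This weight equals one at $x=0$, so the very rare species that determine $f_0$ are exchanged in full. At the same time, it supplies the geometric weights that appear in $d$.

Let $b'=(b_i')$ be a family of probabilities, and let $z=(z_j)_{j\geq1}$ be a summable nonnegative sequence. Keep species $i$ of $\lambda$ independently with probability $b_i'$, and sample the kept species at effort $t$. Add an independent $\Poi(z_j)$ variable to the $j$th frequency count, for each $j$. We write $Q_t(b',z)$ for the resulting law, and $\TV$ for the total variation distance. The first lemma shows that the species missed by the pilot sample can be replaced by Poisson noise.

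\begin{lemma}\label{lem:resample}
Let $\tau=t/c<1$ and $z_j^0=\sum_ie^{-c\lambda_i}q_j(t\lambda_i)$. Then, for every population $\lambda$,
\[
\TV\big(\p_{\lambda,t},Q_t(b,z^0)\big)\leq\sum_{j\geq1}(\tau^j+\tau^{j/2}).
\]
\end{lemma}

The bound involves neither the number of species nor their abundances. The second lemma carries out the replacement. It also tilts the number of species up or down by a large multiple of its standard deviation, which absorbs the allowances in the benchmarks.

\begin{lemma}\label{lem:prior}
Given $\delta,K'>0$ and $\gamma\in(0,1)$, there are $V_0\geq1$ and $t_0>0$ with the following property. Let $a\geq0$, let $\lambda\in\mathcal P_a$ satisfy $V\geq V_0$, and let $\nu\in\mathcal M_a$ satisfy $d(\lambda,\nu)\leq\delta$. Write $g=f_0(\nu)$, and let $\sigma\in\{-1,1\}$. Then, there is a random finite population $\lambda'\in\mathcal P_a$ such that
\begin{enumerate}
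\item[(i)] $\sigma\{N(\lambda')-\mu-g\}\geq K'\sqrt{V+g}$ with probability at least $1-\gamma/2$;
\item[(ii)] for all $t\leq t_0$, the mixture $\E\p_{\lambda',t}$ satisfies $\TV(\p_{\lambda,t},\E\p_{\lambda',t})\leq\gamma/2$.
\end{enumerate}
\end{lemma}

We can now bound the performance of every honest procedure.

\begin{prop}\label{prop:converse}
Given $\delta,K>0$ and $\gamma\in(0,1)$, there are $V_0$ and $t_0>0$ such that the following holds for all $a\geq0$, all $\lambda\in\mathcal P_a$ with $V\geq V_0$, and all $t\leq t_0$. Every honest lower bound at effort $t$ satisfies
\[
\p_{\lambda,t}\big(L>B^\ell(\delta,K)\big)\leq\alpha+\gamma.
\]
If $a>0$, every honest upper bound at effort $t$ satisfies $\p_{\lambda,t}\big(U<B^u(\delta,K)\big)\leq\alpha+\gamma$.
\end{prop}

\begin{proof}
Take $V_0$ and $t_0$ from Lemma~\ref{lem:prior} with $K'=K^2+3K+1$. Choose $\nu\in\mathcal M_a$ with $d(\lambda,\nu)\leq\delta$ and $g=f_0(\nu)\leq\underline f(\delta)+1$. Since $(\sqrt x-K)_+^2\geq x-2K\sqrt x$ and $V\geq1$,
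\[
B^\ell\geq\mu+g-1-K\sqrt V-2K\sqrt g\geq\mu+g-K'\sqrt{V+g}.
\]
With $\sigma=-1$, the lemma gives a random population with $N(\lambda')\leq B^\ell$, except with probability at most $\gamma/2$. Whenever $N(\lambda')\leq B^\ell$, honesty gives $\p_{\lambda',t}(L>B^\ell)\leq\alpha$. Therefore,
\[
\p_{\lambda,t}(L>B^\ell)\leq\E\p_{\lambda',t}(L>B^\ell)+\gamma/2\leq\alpha+\gamma.
\]
For the upper bound, choose $\nu$ with $d(\lambda,\nu)\leq\delta$ and $g\geq\overline f(\delta)-1$. Then,
\[
B^u\leq\mu+K\sqrt V+g+1+2K\sqrt{g+1}+K^2\leq\mu+g+K'\sqrt{V+g},
\]
and the same argument applies with $\sigma=1$.
\end{proof}

When $V$ is large, Propositions~\ref{prop:attain} and \ref{prop:converse} together show that the ordered moduli determine the best possible confidence bounds, up to a constant factor in the effort.

\subsection{Populations with Few Rare Species}

When $V$ is bounded, a single alternative population suffices.

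\begin{lemma}\label{lem:small}
Given $V_0>0$ and $\beta\in(0,1)$, there is $C_0$, depending only on $(\alpha,\beta,V_0)$, such that the following holds for all $a\geq0$, $s\in\mathbb R$ and $\lambda\in\mathcal P_a$ with $V<V_0$.
\begin{enumerate}
\item[(i)] If $\p_{\lambda,1}(\hat L\leq s)>\beta$, there is $\lambda'\in\mathcal P_a$ with $N(\lambda')\leq s$ and $\TV(\p_{\lambda,t},\p_{\lambda',t})\leq C_0t$ for all $t>0$.
\item[(ii)] If $a>0$ and $\p_{\lambda,1}(\hat U\geq s)>\beta$, there is $\lambda'\in\mathcal P_a$ with $N(\lambda')\geq s$ and the same bound on the distance.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(\delta,K)$ from Proposition~\ref{prop:attain}. Take $(V_0,t_0)$ from Proposition~\ref{prop:converse} with $\gamma/2$ in place of $\gamma$, and $C_0$ from Lemma~\ref{lem:small}. Let $C=\max\{1/t_0,2C_0/\gamma\}$. None of these constants depends on $a$, so we may rescale to $T=1$ and $t\leq1/C$.

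Suppose that the conclusion of \eqref{eq:lower} fails, so that $\p_{\lambda,1}(\hat L\leq s)>\beta$. If $V\geq V_0$, the event $\{\hat L\leq s\}$ intersects the event in Proposition~\ref{prop:attain}. Hence, $s\geq B^\ell(\delta,K)$, and Proposition~\ref{prop:converse} gives $\p_{\lambda,t}(L>s)\leq\alpha+\gamma/2$. If $V<V_0$, Lemma~\ref{lem:small} gives
\[
\p_{\lambda,t}(L>s)\leq\p_{\lambda',t}(L>N(\lambda'))+C_0t\leq\alpha+\gamma/2.
\]
In both cases, the hypothesis of \eqref{eq:lower} fails.

For $a>0$, \eqref{eq:upper} follows in the same way from the statements on upper bounds. For $a=0$, add to $\lambda$ at least $s$ species of total abundance at most $\gamma/(2t)$. This changes the law of $F$ by at most $\gamma/2$ in total variation. Hence, $\p_{\lambda,t}(U<s)\leq\alpha+\gamma/2$ for every honest $U$, and the hypothesis of \eqref{eq:upper} never holds.
\end{proof}

\section{Fixed Sample Sizes and Rates of Adaptation}\label{sec:fixed}

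In this section, we take $a=0$. Suppose that we observe the frequency counts of $n$ independent draws from a distribution $p$ on a countable set, and let $N(p)$ be its support size. A lower bound is now honest if it exceeds $N(p)$ with probability at most $\alpha$, for every $p$. To apply our procedure, draw $M\sim\Poi(n/2)$ independently of the data. If $M\leq n$, let $\hat L_n$ be the bound $\hat L$ computed from a random subsample of $M$ draws. Otherwise, let $\hat L_n=0$.

\begin{theorem}\label{thm:fixed}
The bound $\hat L_n$ is honest. For all $\beta,\gamma\in(0,1)$, there is $C=C(\alpha,\beta,\gamma)$ such that the following holds for all $p$, $s$ and $m\geq1$. If some honest lower bound based on $m$ draws exceeds $s$ with probability at least $\alpha+\gamma$ under $p$, then $\p_p(\hat L_n>s)\geq1-\beta$ for all $n\geq Cm$.
\end{theorem}

For an integer $s\geq0$, a level $\alpha$ test of $N(p)\leq s$ gives an honest bound, equal to $s+1$ if the test rejects and to $0$ otherwise. Hence, the test that rejects when $\hat L_n>s$ needs at most a constant times as many draws as the best label-invariant test at $p$. This holds for all $p$ and $s$ at once.

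In particular, $\hat L_n$ inherits the guarantee of any honest procedure. Say that $p$ is $\epsilon$-far from $s$ species if every set of $s$ species has probability less than $1-\epsilon$. Wang (2026, Theorem~1.1) gives a test that uses $O(s/(\epsilon\log s))$ draws and distinguishes such distributions from those with $N(p)\leq s$, with a constant error probability. This order is the best possible in the worst case.

\begin{corollary}\label{cor:minimax}
Let $s\geq2$ be an integer and let $\epsilon\in(0,1)$. If $p$ is $\epsilon$-far from $s$ species and $n\geq Cs/(\epsilon\log s)$, then $\p_p(\hat L_n>s)\geq1-\beta$. Here, $C$ depends only on $(\alpha,\beta)$.
\end{corollary}

At simpler populations, the same procedure is faster by a power of $N$. We state this in the Poisson model.

\begin{corollary}\label{cor:levels}
Suppose that $\lambda$ has $N$ species whose abundances take at most $k$ values, all in $[\rho,B\rho]$, where $0<\rho\leq1$. Then, at effort one and with probability at least $1-\beta$,
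\[
N-\hat L\leq C\big(\sqrt N\,\rho^{-k}+\rho^{-2k}\big),
\]
where $C$ depends only on $(\alpha,\beta,k,B)$.
\end{corollary}

For fixed $\rho$, the excess length is of order $\sqrt N$, although coverage holds over all populations. With $n$ draws, $\rho$ is of order $n/N$. Thus a sample size of order $N^{1-1/(2k)}$ gives $\hat L_n\geq N/2$, compared with the order $N/\log N$ in Corollary~\ref{cor:minimax}.

Two questions remain. We do not know whether some procedure allows the constant $C$ to be close to one for large populations, when it is compared with competitors of the same power. Also, we have proved the optimality of the upper end only under Poisson sampling. For a fixed sample size, a lower bound on the probabilities interacts with the constraint that they sum to one, and our least favorable populations do not respect this constraint.

\appendix
\section{Proofs for Section~\ref{sec:ci}}

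\subsection{Proof of Lemma~\ref{lem:tail}}

The claim is trivial if $g=0$. Otherwise, $\E e^{yG}\leq\exp\{g(e^y-1)\}$ for all real $y$. The Chernoff bound then shows that $\p(G\geq x)$ for $x\geq g$, and $\p(G\leq x)$ for $0\leq x\leq g$, are at most $\exp\{-(x\log(x/g)-x+g)\}$. The inequality $\log y\geq1-1/y$ at $y=\sqrt{x/g}$ gives $x\log(x/g)-x+g\geq(\sqrt x-\sqrt g)^2$. Take $\sqrt x=\sqrt g\pm r$, and note that the second event is empty if $r>\sqrt g$. \qed

\subsection{Proof of Theorem~\ref{thm:coverage}}

Let the effort be one. For a positive integer $\kappa$, define the event
\[
\mathcal E_\kappa=\Big\{\big|\sqrt{F_j}-\sqrt{f_j(\lambda)}\big|<\kappa r_j\text{ for all }j\geq1\Big\}.
\]
By Lemma~\ref{lem:tail},
\begin{equation}\label{eq:Ek}
\p(\mathcal E_\kappa^c)\leq\sum_{j\geq1}2(\alpha2^{-j-2})^{\kappa^2}\leq\alpha^{\kappa^2}/2.
\end{equation}
On $\mathcal E_\kappa$, the set $\mathcal C_\kappa$ contains $\lambda$ if $\lambda$ is finite, and a large finite subfamily of $\lambda$ otherwise. Hence, $\hat\kappa\leq\kappa$ on $\mathcal E_\kappa$.

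If $N(\lambda)=\infty$, then $a=0$ and $\hat U=\infty$, so the CI covers. Suppose that $N(\lambda)<\infty$, and write $f_0=f_0(\lambda)$. On $\mathcal E_1$, we have $\hat f^\ell\leq f_0\leq\hat f^u$. By Lemma~\ref{lem:tail}, $F_0\geq(\sqrt{f_0}-r_0)_+^2$, except with probability at most $\alpha/4$. Also, $F_0\leq(\sqrt{f_0}+r_0)^2\mathbf 1\{f_0>\alpha/4\}$, except with probability at most $\alpha/4$. This follows from Lemma~\ref{lem:tail} if $f_0>\alpha/4$, and from Markov's inequality otherwise. Both bounds on $F_0$ are nondecreasing in $f_0$, and $N(\lambda)=D+F_0$. The union bound and \eqref{eq:Ek} complete the proof. \qed

\section{Proofs for Section~\ref{sec:modulus}}

We use two standard facts. Let $h^2(P,Q)=\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2$, which is at most the $\chi^2$ divergence. First, for countable products,
\begin{equation}\label{eq:hell}
\TV\Big(\bigotimes_iP_i,\bigotimes_iQ_i\Big)^2\leq\sum_ih^2(P_i,Q_i),\qquad h^2\big(\Poi(x),\Poi(y)\big)\leq(\sqrt x-\sqrt y)^2.
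\end{equation}
Second, a sum of independent Bernoulli variables with probabilities $\pi_i$ and mean $M>0$ is within total variation distance $M^{-1}(1-e^{-M})\sum_i\pi_i^2$ of $\Poi(M)$ (Barbour and Hall, 1984, Theorem~1). This bound is at most $\sup_i\pi_i$, and it extends to countable sums with finite mean by taking limits.

\subsection{Proof of Proposition~\ref{prop:attain}}

Fix a positive integer $\kappa$ with $\alpha^{\kappa^2}\leq\beta$, so that $\p(\mathcal E_\kappa^c)\leq\beta/2$. By concavity, $1-e^{-\lambda_i}\leq b_i/c$. Hence, $\Var(D)=\sum_ie^{-\lambda_i}(1-e^{-\lambda_i})\leq2V$, and
\begin{equation}\label{eq:D}
|D-\mu|\leq2\sqrt{V/\beta}
\end{equation}
with probability at least $1-\beta/2$. We work on the intersection of this event with $\mathcal E_\kappa$.

Take any $\nu\in\mathcal C_{\hat\kappa}$, and let $\nu^\circ$ be its restriction to $(0,4J]$. Since $\hat\kappa\leq\kappa$ and $F_J\leq4^J$,
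\[
f_J(\nu)\leq(2^J+\kappa r_J)^2\leq C_14^J,\qquad\text{where }C_1=\sup_{j\geq1}(1+\kappa r_j2^{-j})^2.
\]
The inequality $q_j(x)\leq4^{j-J}q_J(x)$ holds when $0\leq j\leq J$ and $x>4J$. It also holds when $j>J$ and $x\leq4J$. Therefore,
\[
0\leq f_j(\nu)-f_j(\nu^\circ)\leq C_14^j\quad(0\leq j\leq J),\qquad f_j(\nu^\circ)\leq C_14^j\quad(j>J).
\]
For $j>J$, we also have $F_j\leq D\leq4^j$. Combining these bounds with the definitions of $\mathcal C_{\hat\kappa}$ and $\mathcal E_\kappa$ gives, for all $j\geq1$,
\[
\Big|\sqrt{f_j(\nu^\circ)}-\sqrt{f_j(\lambda)}\Big|\leq2\kappa r_j+2^j\sqrt{C_1}.
\]
Hence, $d(\lambda,\nu^\circ)\leq\delta$, where $\delta^2=\sum_{j\geq1}8^{-j}(2\kappa r_j+2^j\sqrt{C_1})^2$ is finite and depends only on $(\alpha,\beta)$. Since $f_0(\nu^\circ)\leq f_0(\nu)\leq f_0(\nu^\circ)+C_1$, it follows that
\[
\hat f^\ell\geq\underline f(\delta)\quad\text{and}\quad\hat f^u\leq\overline f(\delta)+C_1.
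\]
Together with \eqref{eq:ci} and \eqref{eq:D}, this proves the claim with $K=\max\{2/\sqrt\beta,\,r_0+\sqrt{C_1}\}$. \qed

\subsection{Proof of Lemma~\ref{lem:resample}}

Let $X_i\sim\Poi(t\lambda_i)$ and $\xi_i\sim\text{Bernoulli}(e^{-c\lambda_i})$ all be independent. For $j\geq1$, let
\[
G_j=\#\{i:\xi_i=0,\ X_i=j\},\qquad H_j=\#\{i:\xi_i=1,\ X_i=j\}.
\]
Let $Z=(Z_j)$ consist of independent $\Poi(z_j^0)$ variables, independent of everything else. Then, $G+H$ has law $\p_{\lambda,t}$ and $G+Z$ has law $Q_t(b,z^0)$. We may assume that $\lambda$ is nonempty, so that $z_j^0>0$.

\medskip
\noindent\textbf{Step 1: One coordinate.} Fix $j$, and let $A_i=\{X_i=0\}\cup\{\xi_i=1,X_i=j\}$. Define $Y_i=\ast$ on $A_i$ and $Y_i=(\xi_i,X_i)$ otherwise. Then, $G$ and all $H_k$ with $k\neq j$ are functions of $Y=(Y_i)$. Given $Y$, the variable $H_j$ is a sum of independent Bernoulli variables with probabilities $\pi_i\mathbf 1_{A_i}$, where
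\[
\pi_i=\frac{e^{-c\lambda_i}q_j(t\lambda_i)}{\p(A_i)}\leq e^{-c\lambda_i}\frac{(t\lambda_i)^j}{j!}=\tau^jq_j(c\lambda_i)\leq\tau^j.
\]
Here, we used $\p(A_i)\geq e^{-t\lambda_i}$. By the bound of Barbour and Hall, the conditional law of $H_j$ is within $\tau^j$ of $\Poi(M)$, where $M=\sum_i\pi_i\mathbf 1_{A_i}$. Moreover,
\[
\E M=z_j^0\quad\text{and}\quad\Var(M)\leq\sum_i\pi_i^2\,\p(A_i)\leq\tau^jz_j^0.
\]
By \eqref{eq:hell}, the expected distance between $\Poi(M)$ and $\Poi(z_j^0)$ is at most
\[
\E\Big|\sqrt M-\sqrt{z_j^0}\Big|\leq\{\Var(M)/z_j^0\}^{1/2}\leq\tau^{j/2}.
\]
Hence, the laws of $(Y,H_j)$ and $(Y,Z_j)$ are within $\tau^j+\tau^{j/2}$ of each other.

\medskip
\noindent\textbf{Step 2: All coordinates.} Let $H^{(j)}=(Z_1,\dots,Z_j,H_{j+1},H_{j+2},\dots)$, so that $H^{(0)}=H$. The vectors $G+H^{(j-1)}$ and $G+H^{(j)}$ are obtained by applying the same function to $(Y,H_j)$ and to $(Y,Z_j)$, respectively, together with the independent variables $Z_1,\dots,Z_{j-1}$. By Step~1, their laws are within $\tau^j+\tau^{j/2}$. Both $H$ and $Z$ have finitely many nonzero entries almost surely, so $\p(H^{(j)}\neq Z)\to0$. The triangle inequality gives the result. \qed

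\subsection{Proof of Lemma~\ref{lem:prior}}

Let
\[
A=K'+3\delta+\sqrt{12/\gamma},\qquad V_0=A^2,\qquad R=\sqrt{V+g},\qquad\eta=\sigma A/R.
\]
Then, $V_0\geq\max\{1,\delta^2\}$, $|\eta|\leq1$ and $\eta^2V\leq A^2$. To form $\lambda'$, keep species $i$ of $\lambda$ independently with probability
\[
b_i'=b_i+\eta b_i(1-b_i)\in[0,1].
\]
Then, add the points of an independent Poisson process with intensity $(e^{-cx}+\eta e^{-x})\,d\nu(x)$, which is a finite nonnegative measure. Since $\sum_ib_i'\leq2\sum_i\lambda_i<\infty$, the result is almost surely a finite population in $\mathcal P_a$.

\medskip
\noindent\textbf{Step 1: The number of species.} By \eqref{eq:W}, $\theta\leq1/8$ and Minkowski's inequality, we have $|\sqrt{W(\nu)}-\sqrt{W(\lambda)}|\leq\delta$. Together with \eqref{eq:Wbounds} and $\delta^2\leq V$, this gives
\begin{equation}\label{eq:Wnu}
W(\nu)\leq4V\quad\text{and}\quad|W(\nu)-W(\lambda)|\leq3\delta\sqrt V.
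\end{equation}
The expected number of kept species is $\mu-W(\lambda)+\eta V$. The expected number of added species is $g+W(\nu)+\eta g$. Therefore,
\[
\E N(\lambda')=\mu+g+\sigma AR+W(\nu)-W(\lambda).
\]
Next, $b_i'(1-b_i')=b_i(1-b_i)\{1+\eta(1-b_i)\}(1-\eta b_i)\leq2b_i(1-b_i)$. Hence,
\[
\Var\big(N(\lambda')\big)\leq2V+2g+W(\nu)\leq6R^2.
\]
By Chebyshev's inequality, $N(\lambda')$ is within $R\sqrt{12/\gamma}$ of its mean with probability at least $1-\gamma/2$. Part (i) follows from \eqref{eq:Wnu} and the choice of $A$.

\medskip
For part (ii), let $t\leq\theta$ and $\tau=t/c$, and define
\[
z_j^1=\int e^{-cx}q_j(tx)\,d\nu(x),\qquad y_j=\int e^{-x}q_j(tx)\,d\nu(x),\qquad z_j^2=z_j^1+\eta y_j.
\]
By the marking theorem for Poisson processes, the frequency counts of the added species are independent $\Poi(z_j^2)$ variables. Thus, $\E\p_{\lambda',t}=Q_t(b',z^2)$. We pass from $Q_t(b,z^0)$ to this law in three steps.

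\medskip
\noindent\textbf{Step 2: Exchanging $\lambda$ for $\nu$.} Expanding $e^{(\theta-t)x}$ gives
\[
e^{-cx}q_j(tx)=\sum_{k\geq j}\binom kjt^j(\theta-t)^{k-j}q_k(x).
\]
Hence, $z_j^0$ and $z_j^1$ are the same nonnegative combination of the $f_k(\lambda)$ and of the $f_k(\nu)$, respectively. Apply Minkowski's inequality for each $j$, and then sum over $j\geq1$, to obtain
\[
\sum_{j\geq1}\Big(\sqrt{z_j^0}-\sqrt{z_j^1}\Big)^2\leq\sum_{k\geq1}\{\theta^k-(\theta-t)^k\}\Big(\sqrt{f_k(\lambda)}-\sqrt{f_k(\nu)}\Big)^2.
\]
Since $k2^{-k}\leq1/2$, we have $\theta^k-(\theta-t)^k\leq kt\theta^{k-1}\leq8t\cdot8^{-k}$. By \eqref{eq:hell},
\[
\TV\big(Q_t(b,z^0),Q_t(b,z^1)\big)\leq\delta\sqrt{8t}.
\]

\medskip
\noindent\textbf{Step 3: Tilting the added species.} Since $y_j\leq z_j^1$, we have $\big(\sqrt{z_j^2}-\sqrt{z_j^1}\big)^2\leq\eta^2y_j$. By \eqref{eq:Wbounds} and \eqref{eq:Wnu},
\[
\sum_{j\geq1}y_j=\int e^{-x}(1-e^{-tx})\,d\nu(x)\leq tf_1(\nu)\leq64tV.
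\]
Hence, \eqref{eq:hell} gives $\TV\big(Q_t(b,z^1),Q_t(b,z^2)\big)\leq8A\sqrt t$.

\medskip
\noindent\textbf{Step 4: Tilting the kept species.} Let $v_i=1-e^{-t\lambda_i}$. Species $i$ is both kept and observed with probability $b_iv_i$ under $b$, and with probability $b_i'v_i$ under $b'$. Given that it is kept and observed, its count has the same law in the two cases. The $\chi^2$ divergence between the two laws of its contribution is thus
\[
\frac{(b_i'-b_i)^2v_i^2}{b_iv_i(1-b_iv_i)}
=\eta^2b_i(1-b_i)\frac{e^{-c\lambda_i}v_i}{1-b_iv_i}
\leq\eta^2b_i(1-b_i)\,e^{-c\lambda_i}(e^{t\lambda_i}-1)
\leq\tau\eta^2b_i(1-b_i).
\]
The first inequality uses $1-b_iv_i\geq e^{-t\lambda_i}$. The second uses $e^{t\lambda_i}-1\leq\tau(e^{c\lambda_i}-1)$, which holds by convexity. Summing over $i$ and applying \eqref{eq:hell} gives $\TV\big(Q_t(b,z^2),Q_t(b',z^2)\big)\leq A\sqrt\tau$.

\medskip
Combining Steps 2 to 4 with Lemma~\ref{lem:resample}, we obtain
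\[
\TV(\p_{\lambda,t},\E\p_{\lambda',t})\leq\sum_{j\geq1}(\tau^j+\tau^{j/2})+\delta\sqrt{8t}+8A\sqrt t+A\sqrt\tau.
\]
The right-hand side depends only on $(t,\delta,A)$ and decreases to zero with $t$. Choose $t_0\leq\theta$ at which it is at most $\gamma/2$. \qed

\subsection{Proof of Lemma~\ref{lem:small}}

Adding or deleting species of total abundance $x$ changes the law of $F$ at effort $t$ by at most $tx$ in total variation. This is because the two samples can be coupled to agree unless one of those species is observed. It thus suffices to bound the total abundance of the species that we add or delete.

(i) Since $\hat L\geq D$, we have $s\geq0$ and $\p_{\lambda,1}(D\leq k)>\beta$, where $k=\lfloor s\rfloor$. If $N(\lambda)\leq k$, take $\lambda'=\lambda$. Otherwise, order the abundances so that $\lambda_1\geq\lambda_2\geq\cdots$, and take $\lambda'=(\lambda_1,\dots,\lambda_k)$.

The event $D\leq k$ requires one of the first $k+1$ species to be unseen. If $\lambda_{k+1}\geq1$, then $b_i>1/2$ for $i\leq k+1$, and therefore
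\[
\beta<\sum_{i\leq k+1}e^{-\lambda_i}=\sum_{i\leq k+1}e^{-\theta\lambda_i}(1-b_i)\leq2V_0e^{-\theta\lambda_{k+1}}.
\]
In any case, $\lambda_{k+1}\leq x_0:=\max\{1,16\log(2V_0/\beta)\}$. For $i>k$, it follows that $b_i(1-b_i)\geq c\lambda_ie^{-2c\lambda_i}\geq\lambda_ie^{-2x_0}/2$. Hence, the deleted species have total abundance at most $2e^{2x_0}V_0$.

(ii) If $s\leq N(\lambda)$, take $\lambda'=\lambda$. Otherwise, form $\lambda'$ by adding $k=\lceil s-N(\lambda)\rceil$ species of abundance $a$. We need to bound $ka$.

Let $\kappa$ be as in the proof of Proposition~\ref{prop:attain}. Since $\p(\mathcal E_\kappa^c)\leq\beta/2$, some outcome in $\mathcal E_\kappa$ has $\hat U\geq s>N(\lambda)\geq D$. For this outcome, $\hat f^u>\alpha/4$, and so
\[
k\leq1+\Big(\sqrt{\hat f^u}+r_0\Big)^2\leq C_2\hat f^u,\qquad\text{where }C_2=4/\alpha+(1+2r_0/\sqrt\alpha)^2.
\]
By \eqref{eq:Wbounds}, every $\nu\in\mathcal C_{\hat\kappa}$ satisfies
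\[
af_0(\nu)\leq f_1(\nu)\leq\Big(\sqrt{f_1(\lambda)}+2\kappa r_1\Big)^2\leq(4\sqrt{V_0}+2\kappa r_1)^2.
\]
Hence, $ka\leq C_2(4\sqrt{V_0}+2\kappa r_1)^2$. \qed

\section{Proofs for Section~\ref{sec:fixed}}

\subsection{Proof of Theorem~\ref{thm:fixed}}

Extend the sample to an infinite sequence of draws. By exchangeability, we may take the subsample to consist of the first $M$ draws. Their frequency counts have law $\p_{p,n/2}$, where we regard the nonzero probabilities of $p$ as a population. The bound $\hat L_n$ never exceeds the bound $\hat L$ computed from these counts, so it is honest by Theorem~\ref{thm:coverage}. The two bounds agree unless $M>n$, which has probability at most $2/n$ by Chebyshev's inequality.

Now, let $L$ be the competing bound. Choose an integer $k\geq2$ with $k/(k-1)^2\leq\gamma/2$, so that $\p(\Poi(km)<m)\leq\gamma/2$. Define a bound $L'$ at effort $t=km$ as follows. If at least $m$ individuals are observed, apply $L$ to a random subsample of $m$ of them. Otherwise, let $L'=0$. This is a randomized function of $F$.

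Under a nonempty population $\lambda$, the subsample consists of independent draws from $\lambda/\sum_i\lambda_i$. Under the empty population, $L'=0$. Hence, $L'$ is honest over $\mathcal P_0$. Moreover, $\p_{p,t}(L'>s)\geq\alpha+\gamma/2$. Let $C'$ be the constant in Theorem~\ref{thm:main} for $(\alpha,\beta/2,\gamma/2)$. If $n\geq2C'km$, then $\p_{p,n/2}(\hat L>s)\geq1-\beta/2$. The claim follows with $C=\max\{2C'k,4/\beta\}$. \qed

\subsection{Proof of Corollary~\ref{cor:minimax}}

Take the test of Wang (2026) with $\epsilon/2$ in place of $\epsilon$. By a majority vote over independent repetitions, reduce both error probabilities to $\min\{\alpha,(1-\alpha)/4\}$. This uses $m=O(s/(\epsilon\log s))$ draws.

To run the test on frequency counts, list the individuals in random order, and give each observed species an independent uniform label from $\{1,\dots,I\}$. The result is a sample from the image of the true distribution under a random map into $\{1,\dots,I\}$. Such a map cannot increase the support size. Hence, the bound that equals $s+1$ when the test rejects, and $0$ otherwise, is honest for every $I$.

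Given $p$, choose a finite set of species with probability at least $1-\epsilon/2$. Take $I$ so large that the map is injective on this set, except with probability at most $(1-\alpha)/4$. When it is injective, the image of $p$ is $\epsilon/2$-far from $s$ species. The bound thus exceeds $s$ with probability at least $\alpha+(1-\alpha)/2$, and Theorem~\ref{thm:fixed} applies. \qed

\subsection{Proof of Corollary~\ref{cor:levels}}

Take $(\delta,K)$ from Proposition~\ref{prop:attain}. Let $P(x)=\prod_l(1-x/x_l)^2$, where the $x_l$ are the distinct abundances. Its coefficients satisfy $|w_j|\leq\binom{2k}j\rho^{-j}$. Inequality \eqref{eq:poly} holds for every $\nu\in\mathcal M_0$, with equality at $\lambda$.

Suppose that $d(\lambda,\nu)\leq\delta$, and write $\delta_j=8^{j/2}\delta$. Then, $|f_j(\nu)-f_j(\lambda)|\leq2\delta_j\sqrt{f_j(\lambda)}+\delta_j^2$ and $f_j(\lambda)\leq N(B\rho)^j$. Therefore,
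\[
f_0(\lambda)-f_0(\nu)\leq\sum_{j=1}^{2k}j!\,|w_j|\,|f_j(\nu)-f_j(\lambda)|\leq C'\big(\sqrt N\,\rho^{-k}+\rho^{-2k}\big),
\]
where $C'$ depends only on $(\delta,k,B)$. The same bound then holds for $f_0(\lambda)-\underline f(\delta)$. Finally, $V\leq N$ and $\underline f(\delta)\leq f_0(\lambda)\leq N$, so that
\[
B^\ell(\delta,K)\geq N-\{f_0(\lambda)-\underline f(\delta)\}-3K\sqrt N.
\]
Proposition~\ref{prop:attain} completes the proof. \qed

\end{document}
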